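\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hd}{\widehat{\delta}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}

\begin{document}
\title{\bf Comparison results for semilinear elliptic equations by averaging over level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hamel and Russ, which bounds the Schwarz rearrangement of a positive solution of a semilinear elliptic equation by the solution of a radial equation in a ball. The ellipticity function is not constant and the equation has linear growth in the gradient. The proof uses no approximation, and it applies to weak solutions, measurable coefficients and arbitrary bounded domains. The same computation yields their comparison for at most quadratic growth, as well as improved inequalities when the domain is not a ball. The method consists in taking conditional expectations with respect to the solution.
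\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $n\ge1$, let $\Omega$ be a bounded domain of $\R^n$, and let $\Omega^*=B_R$ be the ball centered at the origin with the same Lebesgue measure as $\Omega$. We are given a positive solution of
\begin{equation}\label{equ}
-\dv(A(x)\nabla u)+H(x,u,\nabla u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
and we look for a radial problem in $\Omega^*$, with coefficients obeying the same kind of constraints, whose solution dominates the rearrangement of $u$.

The following assumptions are in force everywhere. The field $A$ of symmetric matrices is bounded and measurable, and there is $\Lambda\in L^\infty(\Omega)$ such that
\[
A\ge\Lambda\,\mathrm{Id}\ \text{ a.e. in }\Omega,\qquad 0<\Lambda_-:=\operatorname*{ess\,inf}_\Omega\Lambda\le\Lambda_+:=\operatorname*{ess\,sup}_\Omega\Lambda .
\]
The function $H$ is continuous in $\overline\Omega\times\R\times\R^n$ and satisfies
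\begin{equation}\label{hypH}
H(x,s,p)\ge-a(x,s,p)|p|^q+b(x,s,p)s-f(x,s,p),
\end{equation}
where $1\le q\le2$, the functions $a,b,f$ are bounded and continuous, and $b\ge0$. Their infima and suprema are taken over $\Omega\times\R\times\R^n$. We write $a^+=\max(a,0)$ and $f_u=f(\cdot,u,\nabla u)$.

A weak solution of \eqref{equ} is a function $u\in H^1_0(\Omega)$ for which $H(\cdot,u,\nabla u)$ is integrable and the equation holds against all test functions in $H^1_0(\Omega)\cap L^\infty(\Omega)$. For $w\in L^1(\Omega)$, the distribution function and the Schwarz rearrangement are
\[
\mu_w(t)=|\{w>t\}|,\qquad w^*(x)=\min\{t\in\R;\ \mu_w(t)\le|B_{|x|}|\}.
\]
Radial functions are also regarded as functions of $r=|x|$. Relations between measurable functions are meant almost everywhere.

\subsection{Linear growth in the gradient}

The main result is the following one.

\begin{theo}\label{th1}
Assume that $q=1$ and let $u>0$ be a weak solution of \eqref{equ}. There are radial functions $\hL,\ha\in L^\infty(\Omega^*)$ such that
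\begin{gather}
\Lambda_-\le\hL\le\Lambda_+,\qquad\int_{\Omega^*}\hL^{-1}=\int_\Omega\Lambda^{-1},\label{boundL}\\
\inf a^+\le\ha\le\sup a^+,\label{bounda}
\end{gather}
and $u^*\le v$ in $\Omega^*$, where $v\in H^1_0(\Omega^*)$ is the unique weak solution of
\begin{equation}\label{eqv}
-\dv(\hL\nabla v)-\ha\,|\nabla v|=f_u^*\ \text{ in }\Omega^*,\qquad v=0\ \text{ on }\partial\Omega^*.
\end{equation}
Moreover, $v$ is radial and Lipschitz continuous in $\overline{\Omega^*}$, and $|\nabla u^*|\le|\nabla v|$.
\end{theo}

The inequality $u^*\le v$ is due to Hamel and Russ \cite[Theorem~1.1]{HR}. They assume in addition that $\Omega$ is of class $C^2$, that $A$ is Lipschitz continuous, that $u\in W^{2,p}(\Omega)$ for all finite $p$, and that $\nabla u\ne0$ on $\partial\Omega$. In Remark~1.4 of their paper they leave aside the question of how much of this regularity is needed. None of it is used here.

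Let us situate our proof among the earlier ones. Comparisons with a constant $\Lambda$ go back to Talenti \cite{T76,T85}; see also \cite{ALT}. His method is to differentiate $\mu_u(t)$, and integrals over $\{u>t\}$, with respect to the level $t$. Alvino and Trombetti \cite{AT78,AT83} extended it to variable $\Lambda$. They used a pseudo-rearrangement, obtained by differentiating along a nested family of sets which completes the superlevel sets of $u$. Tian and Li \cite{TL} treated variable $\Lambda$ together with gradient terms of a special form. The proof in \cite{HR} rests instead on the symmetrization of Hamel, Nadirashvili and Russ \cite{HNR}, which is defined for analytic functions. It therefore regularizes the equation, derives a differential inequality away from finitely many critical spheres, extends it across these spheres, and passes to weak limits in the coefficients and in the right-hand side.

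We work with $u$ itself and do not differentiate with respect to the level. Let $\av h$ be the conditional expectation of $h$ given $u$, carried over to $\Omega^*$. Set $\hL=1/\av{\Lambda^{-1}}$, and let $\psi$ be the radial solution of
\[
-\dv(\hL\nabla\psi)=\av{-\dv(A\nabla u)}
\]
which vanishes on $\partial\Omega^*$. One integration by parts gives the identity
\begin{equation}\label{idea}
\av{A\nabla u\cdot\nabla u}=\hL\,\nabla\psi\cdot\nabla u^*.
\end{equation}
The Cauchy--Schwarz inequality bounds its left-hand side from below and the P\'olya--Szeg\H{o} inequality bounds its right-hand side from above. Together they give $|\nabla u^*|\le\av{|\nabla u|}\le|\nabla\psi|$ and control the gradient term of the equation. Gronwall's lemma then ends the proof.

Several ingredients are borrowed. Away from the flat zones of $u$, the average $\av h$ coincides with the pseudo-rearrangement of \cite{AT78} and with the relative rearrangement of Mossino and Temam \cite{MT}. The inequality $|\nabla u^*|\le\av{|\nabla u|}$ is a form of the pointwise inequalities that Rakotoson \cite{Ra1,Ra2} uses for a priori estimates. Brock, Chiacchio, Ferone and Mercaldo \cite[Section~4]{BCFM} combine test functions $\Phi(u)$ with the P\'olya--Szeg\H{o} inequality to recover Talenti's theorem for the $p$-Laplacian. For analytic $u$, our functions $\hL$, $\ha$ and $\psi$ are those of \cite{HNR,HR}. Our contribution is to obtain their properties directly from \eqref{idea}, for any positive weak solution.

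\subsection{At most quadratic growth in the gradient}

The second comparison theorem of \cite{HR} comes from the same computation.

\begin{theo}\label{th2}
Assume that $1<q\le2$, that $\inf b>0$ and that $\Omega$ is of class $C^2$. Let $u\in C^1(\overline\Omega)$ be a weak solution of \eqref{equ} with $u>0$ in $\Omega$ and $\nabla u\ne0$ on $\partial\Omega$. There are radial functions $\hL,\ha,\hf\in L^\infty(\Omega^*)$ and a constant $\hd>0$ such that \eqref{boundL} holds,
\begin{equation}\label{bounds2}
\inf a^+\le\ha\le\Big(\frac{\Lambda_+}{\Lambda_-}\Big)^{q-1}\sup a^+,\qquad\inf f\le\hf\le\sup f,\qquad\int_{\Omega^*}\hf=\int_\Omega f_u,
\end{equation}
and $u^*\le v_{\hf}$. Here $v_h\in H^1_0(\Omega^*)\cap L^\infty(\Omega^*)$ denotes the unique weak solution of
\begin{equation}\label{eqvh}
-\dv(\hL\nabla v_h)-\ha\,|\nabla v_h|^q+\hd\,v_h=h\ \text{ in }\Omega^*,\qquad v_h=0\ \text{ on }\partial\Omega^*.
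\end{equation}
Moreover, for each $\varepsilon>0$ there is a radial $h\in L^\infty(\Omega^*)$ with $\mu_h=\mu_{f_u}$ and $u^*\le v_h+\varepsilon$.
\end{theo}

For every bounded $h$, problem \eqref{eqvh} has a solution in $H^1_0(\Omega^*)\cap L^\infty(\Omega^*)$ by \cite{BMP}, and only one by \cite{BM}. As in \cite{HR}, we take this well-posedness from the literature. Theorem~\ref{th2} contains \cite[Theorem~1.5]{HR}, where the exponent in \eqref{bounds2} is $2q-2$ and the error $\varepsilon$ is measured in $L^{2^*}$ instead of $L^\infty$.

Both comparisons can be improved when $\Omega$ is not a ball.

\begin{theo}\label{th3}
Assume that $\Omega$ is of class $C^2$ and is not a ball. There are $\theta>0$ and $r_0\in(0,R)$, depending only on $\Omega$, with the following property. If $u\in C^1(\overline\Omega)$ is positive in $\Omega$ and is as in Theorem~\ref{th1} or~\ref{th2}, then the upper bounds for $u^*$ in that theorem hold for $(1+\eta_u)u^*$, where
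\[
\eta_u=\theta\,\frac{u^*(r_0)}{\max u}>0 .
\]
Suppose in addition that $q<2$ and that, for some $M>0$ and $\gamma\ge1$,
\begin{equation}\label{hypM}
\left\{\begin{array}{l}
|A|,\ \Lambda^{-1},\ |a|,\ |f|\le M,\qquad b\ge M^{-1}\ \text{ if }q>1,\\[3pt]
H(x,s,p)\le H(x,0,0)+M(s^\gamma+|p|^q)\ \text{ for }s\ge0,\\[3pt]
-M\le H(\cdot,0,0)\le0,\qquad\int_\Omega H(\cdot,0,0)\le-M^{-1}.
\end{array}\right.
\end{equation}
Then $\eta_u$ is bounded from below by a positive constant depending only on $\Omega,q,\gamma,M$.
\end{theo}

This contains \cite[Theorem~1.3]{HR}. It also contains \cite[Theorem~1.7]{HR}, with one exception: that statement allows $0\le\gamma<1$, and we make no claim on the uniformity of $\eta_u$ in this range.

\medskip
\noindent{\bf Outline of the paper.} Section~\ref{sec2} defines the averages and proves the rearrangement inequalities. Theorem~\ref{th1} is deduced from them in Section~\ref{sec3}, and these two sections form its whole proof. Sections~\ref{sec4} and~\ref{sec5} deal with Theorems~\ref{th2} and~\ref{th3}.

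\section{Rearrangement inequalities}\label{sec2}

In this section $u>0$ is a weak solution of \eqref{equ}, and $\sigma(r)$ is the area of $\partial B_r$ (with $\sigma=2$ if $n=1$). The only result on symmetrization that we quote is the P\'olya--Szeg\H{o} inequality with exponent one (see \cite{BZ}):
\begin{equation}\label{PS}
\text{if }0\le w\in H^1_0(\Omega),\text{ then }w^*\in H^1_0(\Omega^*)\text{ and }\int_{\Omega^*}|\nabla w^*|\le\int_\Omega|\nabla w| .
\end{equation}
Thus $u^*$ is nonincreasing and locally absolutely continuous on $(0,R]$. It is positive on $(0,R)$ and vanishes at $R$.

\subsection{Definition of the averages}

The functions $u$ and $u^*$ send the Lebesgue measure to the same measure $m$ on $\R$. For $h\in L^1(\Omega)$, the image of $h\,dx$ under $u$ has a density $h_0$ with respect to $m$. We set $\av h=h_0\circ u^*$, so that
\begin{equation}\label{defav}
\int_{\Omega^*}\av h\,\phi(u^*)=\int_\Omega h\,\phi(u)\quad\text{for every bounded Borel function }\phi .
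\end{equation}
Since $h_0\circ u$ is the conditional expectation of $h$ given $u$, the map $h\mapsto\av h$ is linear, preserves order and integrals, and obeys H\"older's inequality pointwise. Also, $\av1=1$ and $\av u=u^*$.

By a \emph{function of $u^*$} we mean a Borel function composed with $u^*$. We shall use two elementary facts.
\begin{itemize}
\item[(a)] An equality or inequality between functions of $u^*$ can be checked by integrating against $\phi(u^*)$ for all $0\le\phi\in C_c(\R)$. Indeed, this amounts to comparing two Radon measures on $\R$.
\item[(b)] If $k$ is radial and measurable, then $k\,|\nabla u^*|$ is a function of $u^*$. Indeed, it vanishes on the countably many shells where $u^*$ is constant, and elsewhere $r$ is determined by $|B_r|=\mu_u(u^*(r))$.
\end{itemize}

\begin{lem}\label{lem}
One has $|\nabla u^*|\le\av{|\nabla u|}$. Also, $\int_{B_r}\av h\le\int_{B_r}h^*$ for $h\in L^1(\Omega)$ and $0<r<R$.
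\end{lem}

\begin{proof}
Let $0\le\phi\in C_c(\R)$ and $\Phi(t)=\int_0^t\phi$. Since $\Phi(u)^*=\Phi(u^*)$, inequality \eqref{PS} for $w=\Phi(u)$ reads
\[
\int_{\Omega^*}\phi(u^*)|\nabla u^*|\le\int_\Omega\phi(u)|\nabla u|=\int_{\Omega^*}\phi(u^*)\av{|\nabla u|}.
\]
The first claim follows from (a) and (b). For the second one, take $c=h^*(r)$ and write
\[
\int_{B_r}(\av h-c)\le\int_{\Omega^*}\av{(h-c)^+}=\int_\Omega(h-c)^+=\int_{B_r}(h^*-c).\qedhere
\]
\end{proof}

\subsection{Inequalities for the averaged data}

Let $g=-H(\cdot,u,\nabla u)\in L^1(\Omega)$, so that $-\dv(A\nabla u)=g$. Define
\[
\hL=\frac1{\av{\Lambda^{-1}}},\qquad F(r)=\int_{B_r}\av g,\qquad\psi(r)=\int_r^R\frac{F(s)}{\sigma(s)\hL(s)}\,ds .
\]
Then \eqref{boundL} holds, and $F$ is absolutely continuous on $[0,R]$ with $F(0)=0$.

\begin{pro}\label{key}
The function $F$ is nonnegative, so that $|\nabla\psi|=F/(\sigma\hL)$. Furthermore,
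\begin{equation}\label{keyineq}
|\nabla u^*|\le\av{|\nabla u|}\le|\nabla\psi|\qquad\text{and}\qquad\av{\Lambda|\nabla u|^2}\le\hL\,|\nabla\psi|^2 .
\end{equation}
In particular, $u^*\le\psi$.
\end{pro}

\begin{proof}
With $\phi$ and $\Phi$ as above, test the equation against $\Phi(u)$, use \eqref{defav}, and integrate by parts in $r$:
\[
\int_\Omega\phi(u)\,A\nabla u\cdot\nabla u=\int_\Omega g\,\Phi(u)=\int_0^RF'\,\Phi(u^*)\,dr=\int_0^RF\,\phi(u^*)\,|\nabla u^*|\,dr .
\]
There is no boundary term, since $F(0)=0$, $\Phi$ is bounded and $\Phi(u^*(R))=0$. By (a) and (b), we obtain \eqref{idea} in the form
\begin{equation}\label{identity}
\av{A\nabla u\cdot\nabla u}=\frac F\sigma\,|\nabla u^*| .
\end{equation}

Suppose that the set $\{0<r<R;\ F(r)<0\}$ has a component $(r_1,r_2)$. The left-hand side of \eqref{identity} is nonnegative, so $u^*$ is constant on this interval. Then $\av g$ is constant there too, and $F$ is monotone on $[r_1,r_2]$. The constant value of $u^*$ is positive, whence $r_2<R$ and $F(r_1)=F(r_2)=0$. This is impossible, so $F\ge0$.

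The Cauchy--Schwarz inequality, \eqref{identity} and Lemma~\ref{lem} now give
\[
\hL\,\av{|\nabla u|}^2\le\av{\Lambda|\nabla u|^2}\le\av{A\nabla u\cdot\nabla u}=\hL\,|\nabla\psi|\,|\nabla u^*|\le\hL\,|\nabla\psi|\,\av{|\nabla u|}.
\]
Comparing the two ends yields $\av{|\nabla u|}\le|\nabla\psi|$, and the rest of \eqref{keyineq} follows. Integrating $|\nabla u^*|\le|\nabla\psi|$ from $r$ to $R$ gives $u^*\le\psi$.
\end{proof}

\section{Linear growth: proof of Theorem~\ref{th1}}\label{sec3}

\subsubsection*{Step 1: an integral inequality for $F$}

Set $\alpha=a^+(\cdot,u,\nabla u)$ and
\begin{equation}\label{defa}
\ha=\big(\hL\,\av{\alpha^2\Lambda^{-1}}\big)^{1/2}.
\end{equation}
The bounds \eqref{bounda} hold because $\hL\av{\Lambda^{-1}}=1$. By the Cauchy--Schwarz inequality and \eqref{keyineq},
\begin{equation}\label{drift}
\av{\alpha|\nabla u|}\le\av{\alpha^2\Lambda^{-1}}^{1/2}\av{\Lambda|\nabla u|^2}^{1/2}\le\ha\,|\nabla\psi| .
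\end{equation}
As $bu\ge0$, assumption \eqref{hypH} gives $g\le\alpha|\nabla u|+f_u$, whence $\av g\le\ha\,|\nabla\psi|+\av{f_u}$. Integrate over $B_r$ and use Lemma~\ref{lem}. With the bounded function $k=\ha/\hL\ge0$, we get
\begin{equation}\label{ineqF}
F(r)\le\int_0^rk(s)F(s)\,ds+\int_{B_r}f_u^* .
\end{equation}

\subsubsection*{Step 2: the inequalities $u^*\le\psi\le v$}

Define
\begin{equation}\label{defv}
G(r)=\int_0^re^{\int_s^rk}\,\sigma(s)f_u^*(s)\,ds,\qquad v(r)=\int_r^R\frac{G(s)}{\sigma(s)\hL(s)}\,ds .
\end{equation}
Then $G'=kG+\sigma f_u^*$ and $G(0)=0$, so $G$ satisfies \eqref{ineqF} with equality. Thus $(F-G)(r)\le\int_0^rk\,(F-G)$, and Gronwall's lemma gives $F\le G$. In view of Proposition~\ref{key}, we conclude that
\[
G\ge0,\qquad|\nabla u^*|\le|\nabla\psi|\le|\nabla v|,\qquad u^*\le\psi\le v .
\]

\subsubsection*{Step 3: $v$ is the unique solution of \eqref{eqv}}

We have $G=O(r^n)$ and $G'=O(r^{n-1})$. Hence $v$ and the vector field $-\hL\nabla v=(G/\sigma)\,x/|x|$ are Lipschitz continuous in $\overline{\Omega^*}$. Since $G\ge0$, the divergence of this field is
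\[
\frac{G'}\sigma=\frac{\ha\,G}{\sigma\hL}+f_u^*=\ha\,|\nabla v|+f_u^* .
\]
So $v$ solves \eqref{eqv}. The difference $w\in H^1_0(\Omega^*)$ of two weak solutions satisfies a linear equation $-\dv(\hL\nabla w)+\beta\cdot\nabla w=0$ with $|\beta|\le\ha$. It vanishes by the weak maximum principle \cite[Theorem~8.1]{GT}. Theorem~\ref{th1} is proved.\qed

\section{General growth: proof of Theorem~\ref{th2}}\label{sec4}

We keep the notation $\alpha,g,\hL,F,\psi$ and set $\hf=\av{f_u}$. This function has the properties listed in \eqref{bounds2}. We shall use the linear maximum principle in the following form (\cite[Theorems~8.1 and~8.16]{GT}; the case $n=1$ is elementary). Let
\[
Lw=-\dv(\hL\nabla w)+\beta\cdot\nabla w+\hd\,w,
\]
with $\beta$ bounded and $\hd\ge0$. There is a constant $C_L$ such that, for all $w\in H^1_0(\Omega^*)$ and all bounded vector fields $X$,
\begin{equation}\label{MP}
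Lw\le\dv X\ \text{ weakly in }\Omega^*\quad\Longrightarrow\quad w\le C_L\|X\|_\infty .
\end{equation}

\subsubsection*{Step 1: the coefficient $\ha$}

Call $\ha_1$ the function in \eqref{defa}. Estimate \eqref{drift} did not use the value of $q$. Put $\ha_2=\|\alpha/\Lambda\|_\infty\hL$ and $\ha=\ha_1^{\,2-q}\,\ha_2^{\,q-1}$, so that $\ha=\ha_2$ if $q=2$. Since
\[
\inf a^+\le\hL\av{\alpha/\Lambda}\le\ha_2\le(\Lambda_+/\Lambda_-)\sup a^+,
\]
the function $\ha$ satisfies \eqref{bounds2}. H\"older's inequality, \eqref{drift} and \eqref{keyineq} give
\[
\av{\alpha|\nabla u|^q}\le\av{\alpha|\nabla u|}^{2-q}\av{\alpha|\nabla u|^2}^{q-1}\le\ha\,|\nabla\psi|^q .
\]

\subsubsection*{Step 2: a differential inequality for $\psi$ and the constant $\hd$}

The function $g$ is now bounded. Hence $|\nabla\psi|=O(r)$ and, as in Step~3 of Section~\ref{sec3}, the field $-\hL\nabla\psi$ is Lipschitz continuous with divergence $\av g$. Averaging \eqref{hypH} gives
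\begin{equation}\label{sub}
-\dv(\hL\nabla\psi)=\av g\le\ha\,|\nabla\psi|^q-(\inf b)\,u^*+\hf .
\end{equation}
The assumptions on $u$ and $\Omega$ imply that $u\ge c\operatorname{dist}(\cdot,\partial\Omega)$ for some $c>0$. Therefore $|\{u\le t\}|\le Ct$ for some $C$ and all $t>0$. The choice $t=u^*(r)$ yields $|B_R\setminus B_r|\le Cu^*(r)$. On the other hand, $\psi(r)=O(R-r)$. We can thus fix $\hd>0$ such that $\hd\,\psi\le(\inf b)\,u^*$ in $\Omega^*$.

\subsubsection*{Step 3: the inequality $\psi\le v_{\hf}$}

Define $L$ with the bounded field $\beta=-q\,\ha\,|\nabla\psi|^{q-2}\nabla\psi$, taken to be $0$ where $\nabla\psi=0$. For any bounded $h$, the convexity of $p\mapsto|p|^q$ gives
\[
\ha\,\big(|\nabla\psi|^q-|\nabla v_h|^q\big)\le-\beta\cdot\nabla(\psi-v_h).
\]
Subtracting \eqref{eqvh} from \eqref{sub}, we find
\begin{equation}\label{lin}
L(\psi-v_h)\le\hf-h .
\end{equation}
This holds against bounded nonnegative test functions, and by density against all nonnegative functions of $H^1_0(\Omega^*)$. Note that $L$ does not depend on $h$. For $h=\hf$, \eqref{MP} gives $u^*\le\psi\le v_{\hf}$.

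\subsubsection*{Step 4: a right-hand side with the distribution of $f_u$}

We adapt a construction from \cite[Lemma~2.2]{AT78}. Cut $\Omega^*$ into concentric shells $S_1,\dots,S_l$ of width $R/l$. The formula
\[
\nu_i(E)=\int_{S_i}\av{\mathbf 1_{\{f_u\in E\}}}
\]
defines a measure on $\R$ with mass $|S_i|$ and first moment $\int_{S_i}\hf$. On each $S_i$, let $h$ be the radially nonincreasing function which sends the Lebesgue measure to $\nu_i$. The sum of the $\nu_i$ is the distribution of $f_u$, so $\mu_h=\mu_{f_u}$. Also, $\hf-h$ has zero integral on each shell. Consequently $\hf-h=\dv X$, where
\[
X(x)=\frac{x}{|x|\,\sigma(|x|)}\int_{B_{|x|}}(\hf-h),\qquad\|X\|_\infty\le\frac{2R\,\|f_u\|_\infty}{l}.
\]
By \eqref{lin} and \eqref{MP}, we get $u^*\le\psi\le v_h+\varepsilon$ for $l$ large. Theorem~\ref{th2} is proved.\qed

\section{When $\Omega$ is not a ball: proof of Theorem~\ref{th3}}\label{sec5}

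All the upper bounds for $u^*$ were obtained as upper bounds for $\psi$. It is therefore enough to show that $\psi\ge(1+\eta_u)u^*$ and to estimate $\eta_u$. We denote the perimeter by $P$, and refer to \cite{Ma} for the coarea formula, the lower semicontinuity of $P$ in $L^1$, and the isoperimetric theorem.

\subsubsection*{Step 1: the inequality $(1+\eta_u)u^*\le\psi$}

Since $\Omega$ is smooth and is not a ball, $P(\Omega)>P(\Omega^*)$. By lower semicontinuity, there are $\theta>0$ and $r_0\in(0,R)$ such that $P(E)\ge(1+\theta)P(\Omega^*)$ for every measurable $E\subset\Omega$ with $|E|\ge|B_{r_0}|$. This applies to $E=\{u>t\}$ when $0<t<t_0:=u^*(r_0)$. As $P(\Omega^*)\ge P(\{u^*>t\})$, the coarea formula gives, for $0\le\phi\in C_c((0,t_0))$,
\[
\int_\Omega\phi(u)|\nabla u|=\int_0^{t_0}\phi(t)\,P(\{u>t\})\,dt\ge(1+\theta)\int_{\Omega^*}\phi(u^*)|\nabla u^*| .
\]
As in Lemma~\ref{lem}, it follows that $\av{|\nabla u|}\ge(1+\theta)|\nabla u^*|$ on $\{u^*<t_0\}$. Integrating \eqref{keyineq} from $r$ to $R$, we obtain
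\[
\psi\ge u^*+\theta\min(u^*,t_0)\ge(1+\eta_u)\,u^* .
\]

\subsubsection*{Step 2: an upper bound for $\max u$ under \eqref{hypM}}

From now on, constants depend only on $\Omega,q,\gamma,M$. If $q=1$, then $k\le M^2$ and \eqref{defv} gives $\max u\le v(0)\le C$. If $q>1$, take the mean value of \eqref{sub} over $B_r$ and let $r\to0$. Since $F\ge0$ and $|\nabla\psi|=O(r)$, we get $(\inf b)\max u\le M$, so $\max u\le M^2$.

\subsubsection*{Step 3: a lower bound for $t_0$ under \eqref{hypM}}

We use Moser's logarithmic estimate \cite{Mo}. Let $h=-H(\cdot,0,0)$, so that $0\le h\le M$. Fix a smooth domain $\omega\Subset\Omega$ with $|\omega|>|B_{r_0}|$ and $|\Omega\setminus\omega|\le1/(2M^2)$. Then $\int_\omega h\ge1/(2M)$. Fix also $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\omega$. Testing \eqref{equ} against $\zeta^2/u$ gives, for $w=\log u$,
\[
\frac1M\int_\Omega\zeta^2|\nabla w|^2+\int_\Omega\frac{\zeta^2h}u\le2M\int_\Omega\zeta\,|\nabla w|\,|\nabla\zeta|+M\int_\Omega\zeta^2\big(u^{\gamma-1}+u^{q-1}|\nabla w|^q\big).
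\]
Since $\gamma\ge1$ and $1\le q<2$, Step~2 and Young's inequality yield
\[
\int_\omega|\nabla w|^2+\int_\omega\frac hu\le C_1 .
\]
Put $c=1/(4MC_1)$. The integral of $h$ over $\omega\cap\{u<c\}$ is at most $1/(4M)$, and therefore $|\omega\cap\{u\ge c\}|\ge1/(4M^2)$. The function $W=(\log(c/u))^+$ vanishes on the latter set, so Poincar\'e's inequality gives $\int_\omega W^2\le C$. Finally, $u\le t_0$ on a subset of $\omega$ of measure at least $|\omega|-|B_{r_0}|>0$. Hence $\log(c/t_0)\le C$. Together with Step~2, this bounds $\eta_u$ from below and proves Theorem~\ref{th3}.\qed

\begin{thebibliography}{99}

\bibitem{ALT} A. Alvino, P.-L. Lions, G. Trombetti, Comparison results for elliptic and parabolic equations via Schwarz symmetrization, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 37--65.

\bibitem{AT78} A. Alvino, G. Trombetti, Sulle migliori costanti di maggiorazione per una classe di equazioni ellittiche degeneri, \emph{Ricerche Mat.} 27 (1978), 413--428.

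\bibitem{AT83} A. Alvino, G. Trombetti, A lower bound for the first eigenvalue of an elliptic operator, \emph{J. Math. Anal. Appl.} 94 (1983), 328--337.

\bibitem{BM} G. Barles, F. Murat, Uniqueness and the maximum principle for quasilinear elliptic equations with quadratic growth conditions, \emph{Arch. Rational Mech. Anal.} 133 (1995), 77--101.

\bibitem{BMP} L. Boccardo, F. Murat, J.-P. Puel, R\'esultats d'existence pour certains probl\`emes elliptiques quasilin\'eaires, \emph{Ann. Scuola Norm. Sup. Pisa} 11 (1984), 213--235.

\bibitem{BCFM} F. Brock, F. Chiacchio, A. Ferone, A. Mercaldo, New P\'olya--Szeg\"o-type inequalities and an alternative approach to comparison results for PDE's, arXiv:1704.01898.

\bibitem{BZ} J. E. Brothers, W. P. Ziemer, Minimal rearrangements of Sobolev functions, \emph{J. Reine Angew. Math.} 384 (1988), 153--179.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

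\bibitem{HNR} F. Hamel, N. Nadirashvili, E. Russ, Rearrangement inequalities and applications to isoperimetric problems for eigenvalues, \emph{Ann. of Math.} 174 (2011), 647--755.

\bibitem{HR} F. Hamel, E. Russ, Comparison results for semilinear elliptic equations using a new symmetrization method, arXiv:1401.1726 (whose numbering we follow). Published as: Comparison results and improved quantified inequalities for semilinear elliptic equations, \emph{Math. Ann.} 367 (2017), 311--372.

\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mo} J. Moser, On Harnack's theorem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

\bibitem{MT} J. Mossino, R. Temam, Directional derivative of the increasing rearrangement mapping and application to a queer differential equation in plasma physics, \emph{Duke Math. J.} 48 (1981), 475--495.

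\bibitem{Ra1} J.-M. Rakotoson, General pointwise relations for the relative rearrangement and applications, \emph{Appl. Anal.} 80 (2001), 201--232.

\bibitem{Ra2} J.-M. Rakotoson, Some new applications of the pointwise relations for the relative rearrangement, \emph{Adv. Differential Equations} 7 (2002), 617--640.

\bibitem{T76} G. Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa} 3 (1976), 697--718.

\bibitem{T85} G. Talenti, Linear elliptic p.d.e.'s: level sets, rearrangements and a priori estimates of solutions, \emph{Boll. Un. Mat. Ital. B} (6) 4 (1985), 917--949.

\bibitem{TL} Y. Tian, F. Li, Comparison results for nonlinear degenerate Dirichlet and Neumann problems with general growth in the gradient, \emph{J. Math. Anal. Appl.} 378 (2011), 749--763.

\end{thebibliography}

\end{document}
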